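\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, parskip}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{What do the fibers of a virtual resolution see?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loper characterized the bounded virtual resolutions on a smooth projective toric variety by the ranks of the differentials and the depths of their saturated ideals of minors. We give a short proof of this theorem that uses neither the Buchsbaum--Eisenbud criterion nor the Peskine--Szpiro Acyclicity Lemma. Each side of the equivalence says that the fiber of the complex at a relevant prime has no homology in degrees above the codimension of the prime. For one side this follows from a long exact sequence, and for the other from rank--nullity.
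\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Buchsbaum and Eisenbud showed that the exactness of a finite free complex can be read from the minors of its differentials \cite{be}. Their criterion is phrased as follows. For a map $\varphi$ between free modules of finite rank, write $I_r(\varphi)$ for its ideal of $r\times r$ minors, with $I_0(\varphi)$ the unit ideal. Put $\rank(\varphi):=\max\{r \mid I_r(\varphi)\neq 0\}$ and $I(\varphi):=I_{\rank(\varphi)}(\varphi)$. The depth of a proper ideal is the length of a longest regular sequence in it, and the depth of the unit ideal is $\infty$.

\begin{theorem}[\cite{be}]
\label{thm:be}
A complex
\begin{equation}
\label{eq:complex}
F_\bullet := \left[F_0 \xleftarrow{\varphi_1} F_1 \xleftarrow{\varphi_2} \cdots \xleftarrow{\varphi_n} F_n \longleftarrow 0\right]
\end{equation}
of free modules of finite rank over a Noetherian ring has no homology in positive degrees exactly when $\rank(\varphi_i)+\rank(\varphi_{i+1})=\rank(F_i)$ and $\depth(I(\varphi_i))\ge i$ for $1\le i\le n$.
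\end{theorem}

Over the Cox ring of a toric variety, it is often better to ask only that a complex become exact after sheafification. Such complexes are the virtual resolutions of Berkesch, Erman, and Smith \cite{bes}, and Loper found the counterpart of Theorem~\ref{thm:be} for them \cite{loper}. The purpose of this note is to prove Loper's theorem directly. Theorem~\ref{thm:be} is quoted for comparison and is not used.

\subsection*{Notation}
Fix a smooth projective toric variety $X$ with fan $\Sigma$ over an algebraically closed field $\kk$. Its Cox ring $S$ is the $\Pic(X)$-graded polynomial ring with one variable $x_\rho$ for each ray $\rho$ of $\Sigma$. The irrelevant ideal is $B=\langle x^{\hat\sigma}\mid \sigma\in\Sigma\rangle$, where $x^{\hat\sigma}=\prod_{\rho\notin\sigma}x_\rho$. A graded module $M$ determines a quasi-coherent sheaf $\widetilde M$, whose sections on the affine chart of $\sigma$ form the degree zero part of the localization $M_{x^{\hat\sigma}}$ \cite[\S3]{cox}. All free modules have finite rank, and in \eqref{eq:complex} we set $F_i=0$ and $\varphi_i=0$ for $i>n$.

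\begin{definition}[\cite{bes}]
A $\Pic(X)$-graded complex $F_\bullet$ of free $S$-modules is a \textbf{virtual resolution} if $\widetilde{F_\bullet}$ has no homology in positive degrees, so that it resolves the sheaf of $\coker(\varphi_1)$ by vector bundles.
\end{definition}

Here is the theorem to be proved.

\begin{theorem}[{\cite[Theorem~1.3]{loper}}]
\label{mainthm}
A $\Pic(X)$-graded complex \eqref{eq:complex} of free $S$-modules is a virtual resolution if and only if, for $1\le i\le n$,
\begin{enumerate}
\item[(a)] $\rank(\varphi_i)+\rank(\varphi_{i+1})=\rank(F_i)$, and
\item[(b)] $\depth(I(\varphi_i):B^\infty)\ge i$.
\end{enumerate}
\end{theorem}

Call a prime $P$ of $S$, homogeneous or not, \textbf{relevant} if $B\not\subseteq P$. The \textbf{fiber} of $F_\bullet$ at $P$ is the complex of vector spaces $F_\bullet(P):=F_\bullet\otimes_S\kappa(P)$, where $\kappa(P)=S_P/PS_P$. We show that each side of Theorem~\ref{mainthm} is equivalent to the following condition:
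\begin{equation}
\label{star}
H_i(F_\bullet(P))=0\quad\text{for every relevant prime $P$ and every $i>\codim P$.}
\tag{$\ast$}
\end{equation}

\begin{example}
On $\PP^1\times\PP^2$, where $B=\langle x_0,x_1\rangle\cap\langle y_0,y_1,y_2\rangle$, take the Koszul complex $K_\bullet$ on the forms $x_0y_0$, $x_1y_1$, and $(x_0+x_1)y_2$. Its fiber at $P$ is exact unless $P$ contains all three forms, in which case the fiber has zero differentials. A relevant prime containing the three forms contains one of $x_0,x_1,x_0+x_1$ and two of the $y_j$, so its codimension is at least $3$. Hence \eqref{star} holds and $K_\bullet$ is a virtual resolution. The prime $Q=\langle x_0,x_1\rangle$ is not relevant. It has codimension $2$ and $H_3(K_\bullet(Q))\ne0$, so Lemma~\ref{lem:top} below shows that $K_\bullet$ is not a free resolution.
\end{example}

\begin{remark}
The earlier proofs of Theorem~\ref{mainthm} that we know are those in \cite{loper}. The first compares depths under homogeneous localization and then invokes Theorem~\ref{thm:be} in both directions. The second, which treats sufficiency, uses saturated Fitting ideals and the Acyclicity Lemma \cite[Lemma~1.8]{ps}. The usual proofs of Theorem~\ref{thm:be} in turn need results on matrices over a ring, such as McCoy's theorem or the Fitting ideal test for a free cokernel, followed by the Acyclicity Lemma or an induction on the length of the complex; see \cite{be}, \cite[\S1.4]{bh}, and \cite{clqt}.

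These steps can be dropped because $S$ is regular. Dividing $S_P$ by a regular sequence leads all the way to the field $\kappa(P)$, and over a field the relation between minors and homology is rank--nullity. The only homological tool required is the long exact sequence, which is used in one lemma that serves both directions.
\end{remark}

\begin{remark}
The ingredients have precedents, and what we offer is their assembly into a short proof. Lemma~\ref{lem:top} is the standard computation of top Koszul homology. It belongs to the theory of depth for complexes of Foxby \cite{foxby} and Iversen \cite{iversen}; see \cite[\S2]{fi}. Localizing at a minimal prime of the homology is a device familiar from \cite{ps} and \cite{be}. Christensen and Iyengar \cite{ci} use Foxby's theory to relate ideals of minors to the homology of a finite free complex. A dual form of the equivalence between acyclicity and \eqref{star} follows from work of Kashiwara and of Pareschi and Popa, by way of base change and spectral sequences; see \cite[Lemma~2.4 and Proposition~3.2]{popa}. None of these results is assumed below.
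\end{remark}

\subsection*{Outline}
Section~\ref{sec:background} restates virtuality and saturation in terms of relevant primes. Section~\ref{sec:proof} computes the top homology of a fiber and proves Theorem~\ref{mainthm}.

\section{Relevant Prime Ideals}
\label{sec:background}

We use three textbook facts about the polynomial ring $S$. The first two hold because $S$ is regular, hence Cohen--Macaulay \cite[\S\S2.1--2.2]{bh}. The third holds over any Noetherian ring \cite[Theorem~3.1]{eisenbud}.
\begin{enumerate}
\item[(F1)] If $P$ is a prime of codimension $c$, then $PS_P$ is generated by a regular sequence of length $c$ in $S_P$.
\item[(F2)] Every ideal $J$ satisfies $\depth(J)=\min\{\codim P\mid P\supseteq J \text{ is prime}\}$, where $\min\emptyset=\infty$.
\item[(F3)] A prime that is minimal in the support of a finitely generated module is the annihilator of an element of that module.
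\end{enumerate}

The following dictionary is known, and we include its proof for completeness. Part (i) is due to Cox \cite[\S3]{cox}; compare also \cite[Proposition~3.1]{loper}. Part (ii) is an ungraded version of \cite[Lemma~3.2]{loper}.

\begin{lemma}
\label{lem:dict}
Let $F_\bullet$ be a $\Pic(X)$-graded free complex and let $I$ be an ideal of $S$.
\begin{enumerate}
\item[(i)] $F_\bullet$ is a virtual resolution if and only if $H_i(F_\bullet)_P=0$ for all $i>0$ and all relevant primes $P$.
\item[(ii)] $\depth(I:B^\infty)=\min\{\codim P\mid P\supseteq I\text{ is a relevant prime}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Sheafification is exact, so the $i$th homology of $\widetilde{F_\bullet}$ is the sheaf of $H:=H_i(F_\bullet)$. The ray generators of a cone $\sigma\in\Sigma$ are part of a lattice basis, since $X$ is smooth. We can therefore clear the coefficients of any torus-invariant divisor on the rays of $\sigma$ by adding the divisor of a character. Thus $S_{x^{\hat\sigma}}$ has an invertible monomial in every degree, and $H_{x^{\hat\sigma}}$ vanishes if and only if its degree zero part does. So $\widetilde H=0$ exactly when $H_P=0$ for every prime $P$ that avoids some $x^{\hat\sigma}$, and these are the relevant primes.

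(ii) Let $J=I:B^\infty$ and choose $\ell$ with $B^\ell J\subseteq I\subseteq J$. These inclusions show that $I$ and $J$ lie in the same relevant primes. By (F2), it remains to check that each minimal prime $P$ of $J$ is relevant. By (F3), $P=J:f$ for some $f\notin J$. If $B\subseteq P$, then $B^{\ell+1}f\subseteq I$, which gives the contradiction $f\in J$.
\end{proof}

\section{When Fibers Have No High Homology}
\label{sec:proof}

We now prove Theorem~\ref{mainthm}. The lemma below says that passing to the fiber at $P$ raises the top degree of homology by at most $\codim P$, and it identifies the homology in the extreme degree.

\begin{lemma}
\label{lem:top}
Let $F_\bullet$ be a complex of free $S$-modules, $P$ a prime of codimension $c$, and $s$ an integer such that $H_i(F_\bullet)_P=0$ for all $i>s$. Then $H_i(F_\bullet(P))=0$ for all $i>s+c$, and
\[H_{s+c}(F_\bullet(P))\cong\{h\in H_s(F_\bullet)_P\mid Ph=0\}.\]
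\end{lemma}

\begin{proof}
By (F1), choose a regular sequence $t_1,\dots,t_c$ generating $PS_P$. Put $C^j:=F_\bullet\otimes_S S_P/\langle t_1,\dots,t_j\rangle$, so that $C^0=(F_\bullet)_P$ and $C^c=F_\bullet(P)$. We show by induction on $j$ that $H_i(C^j)=0$ for $i>s+j$, and that $H_{s+j}(C^j)$ is isomorphic to the submodule of $H_s(F_\bullet)_P$ killed by $t_1,\dots,t_j$. The case $j=0$ is the hypothesis. For $j\ge1$, the sequence
\[0\longrightarrow C^{j-1}\xrightarrow{\;t_j\;}C^{j-1}\longrightarrow C^j\longrightarrow0\]
is exact because the $F_i$ are free. If $i\ge s+j$, then $H_i(C^{j-1})=0$, so the long exact sequence gives
\[H_i(C^j)\cong\ker\Big(H_{i-1}(C^{j-1})\xrightarrow{\;t_j\;}H_{i-1}(C^{j-1})\Big).\]
Both assertions for $j$ now follow from those for $j-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
\textit{Step 1: $F_\bullet$ is a virtual resolution if and only if \eqref{star} holds.}
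We use the description of virtual resolutions in Lemma~\ref{lem:dict}(i). If $F_\bullet$ is a virtual resolution, then Lemma~\ref{lem:top} with $s=0$ gives \eqref{star}.

If it is not, let $s\ge1$ be the largest index for which the support of $H_s(F_\bullet)$ contains a relevant prime. Any prime inside a relevant prime is relevant, so some minimal prime $P$ of this support is relevant. By (F3), $H_s(F_\bullet)_P$ has a nonzero element killed by $P$. By the choice of $s$, we have $H_i(F_\bullet)_P=0$ for $i>s$. Lemma~\ref{lem:top} now gives $H_{s+\codim P}(F_\bullet(P))\ne0$, so \eqref{star} fails.

\textit{Step 2: \eqref{star} holds if and only if (a) and (b) hold.}
Write $r_i=\rank(\varphi_i)$, and let $r_i(P)$ be the rank of the linear map $\varphi_i\otimes\kappa(P)$. Rank over a field is computed by minors, so $r_i(P)\le r_i$, with equality exactly when $I(\varphi_i)\not\subseteq P$. By rank--nullity,
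\[\dim_{\kappa(P)}H_i(F_\bullet(P))=\rank(F_i)-r_i(P)-r_{i+1}(P)\qquad(i\ge1).\]
The zero ideal is relevant, has codimension $0$, and satisfies $r_i(\langle0\rangle)=r_i$. Hence the case $P=\langle0\rangle$ of \eqref{star} is precisely (a). We may therefore assume (a), and the formula becomes
\[\dim_{\kappa(P)}H_i(F_\bullet(P))=\big(r_i-r_i(P)\big)+\big(r_{i+1}-r_{i+1}(P)\big)\qquad(i\ge1).\]
Both summands are nonnegative. Thus \eqref{star} holds if and only if $r_i(P)=r_i$ whenever $P$ is relevant and $i>\codim P$. Equivalently, for each $i$, every relevant prime containing $I(\varphi_i)$ has codimension at least $i$. By Lemma~\ref{lem:dict}(ii), this is (b).
\end{proof}

\begin{remark}
The grading and the variety $X$ enter only through Lemma~\ref{lem:dict}(i). The rest of the argument applies to any nonzero ideal $B$ in a regular Noetherian domain. It shows that a complex \eqref{eq:complex} satisfies (a) and (b) exactly when its homology in positive degrees is supported on primes containing $B$. Taking $B$ to be the unit ideal proves Theorem~\ref{thm:be} for such rings. We do not recover Theorem~\ref{thm:be} for singular rings, where (F1) fails, but Theorem~\ref{mainthm} does not involve them.
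\end{remark}

\begin{thebibliography}{CLQT18}

\bibitem[BES20]{bes}
C.~Berkesch, D.~Erman, and G.~G.~Smith, \emph{Virtual resolutions for a product of projective spaces}, Algebr. Geom. \textbf{7} (2020), no.~4, 460--481.

\bibitem[BH98]{bh}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, Cambridge, 1998.

\bibitem[BE73]{be}
D.~A.~Buchsbaum and D.~Eisenbud, \emph{What makes a complex exact?}, J. Algebra \textbf{25} (1973), 259--268.

\bibitem[CI20]{ci}
L.~W.~Christensen and S.~B.~Iyengar, \emph{Dimension of finite free complexes over commutative Noetherian rings} (2020), arXiv:2009.04451.

\bibitem[CLQT18]{clqt}
T.~Coquand, H.~Lombardi, C.~Quitt\'e, and C.~T\^ete, \emph{R\'esolutions libres finies. M\'ethodes constructives} (2018), arXiv:1811.01873.

\bibitem[Cox95]{cox}
D.~A.~Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. \textbf{4} (1995), no.~1, 17--50.

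\bibitem[Eis95]{eisenbud}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer-Verlag, New York, 1995.

\bibitem[Fox79]{foxby}
H.-B.~Foxby, \emph{Bounded complexes of flat modules}, J. Pure Appl. Algebra \textbf{15} (1979), 149--172.

\bibitem[FI03]{fi}
H.-B.~Foxby and S.~Iyengar, \emph{Depth and amplitude for unbounded complexes}, Contemp. Math. \textbf{331} (2003), 119--137, arXiv:math/0212125.

\bibitem[Ive77]{iversen}
B.~Iversen, \emph{Amplitude inequalities for complexes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 547--558.

\bibitem[Lop21]{loper}
M.~C.~Loper, \emph{What makes a complex a virtual resolution?}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021), 885--898, arXiv:1904.05994.

\bibitem[PS73]{ps}
C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{42} (1973), 47--119.

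\bibitem[Pop09]{popa}
M.~Popa, \emph{Generic vanishing filtrations and perverse objects in derived categories of coherent sheaves} (2009), arXiv:0911.3648.

\end{thebibliography}

\end{document}
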